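\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}

\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\er}{\sim_R}
\newcommand{\el}{\sim_L}
\newcommand{\bt}{{\mathbf{t}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\tC}{\tilde{\mathrm C}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Rigidity and distinguished involutions in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belolipetsky and Gunnells conjectured that a distinguished involution
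of a finite parabolic subgroup of a Coxeter group remains distinguished
under conjugation for as long as a rigidity condition holds, and they
proved a special case. We show that the conjecture is false in the
affine Weyl group $\tC_n$ for every odd $n\ge5$. We then prove a
corrected version for all Coxeter groups of finite rank, in which
$2$-spherical parabolic subgroups replace the finite ones, and show
that it produces each distinguished involution exactly once. In
particular, the original conjecture is true for all groups of FC type.
\end{abstract}

\maketitle

\section{Introduction}

Each one-sided Kazhdan--Lusztig cell \cite{KL} of a Coxeter group $W$
of finite rank contains exactly one distinguished involution. This was
proved by Lusztig \cite{L2,L3} under positivity and boundedness
assumptions, which are now theorems of Elias--Williamson \cite{EW} and
Chen--Hu \cite{CH}. Belolipetsky and Gunnells \cite{BG} proposed to
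build the set $\D$ of these involutions from finite parabolic
subgroups, conjugating by one simple reflection at a time. They
conjectured that the result stays in $\D$ while the element is
\emph{rigid} at its central factor. Their main theorem proves this
under extra assumptions, the chief one being that the conjugation
destroys a descent.

Descriptions of distinguished involutions of the predicted shape are
known in several families. See \cite{Bel} for right-angled polygon
groups, \cite{Xi,Xie} for groups with complete graph, \cite{Xie} for
right-angled groups, \cite{GX} for hyperbolic groups of rank $3$, and
\cite{GrX} for certain cells of $a$-value $2$. Shi \cite{Sh2}
disproved a related conjecture of Lusztig on the function $a$, but the
authors of \cite{BG} expected their conjecture to hold regardless.

We show that it does not. In the affine Weyl group $\tC_n$, for each
odd $n\ge5$, we construct a counterexample that satisfies every
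assumption of the main theorem of \cite{BG} except the one on descents
(Theorem~\ref{thm1}). So that assumption cannot be dropped. The
central factor in the example is the longest element of a maximal
parabolic subgroup, and rigidity holds with respect to all factors,
whether or not they lie in a finite parabolic subgroup.

We also prove a corrected statement. If rigidity is defined by means
of the standard parabolic subgroups whose Coxeter matrices have only
finite entries, then the conjecture holds in every Coxeter group of
finite rank, with no assumption on descents or on the function $a$.
Moreover, it yields a parametrization of $\D$ and a description of the
right cells in terms of these subgroups (Theorem~\ref{thm2}). When all
of these subgroups are finite, this proves the original conjecture.

Section~\ref{sec:conj} contains the conjecture, the two notions of
rigidity and the known facts that we use. The two theorems are proved
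in \S\ref{sec:res}, independently of each other. Consequences and
examples are collected in \S\ref{sec:appl}.

\section{Conjectures}\label{sec:conj}

Let $(W,S)$ be a Coxeter system with $S$ finite, with length function
$l$ and Coxeter matrix $m(s,t)$. As in \cite{BG}, a dot in a product
indicates that the lengths add. If $w=g.f.h$, we call $g$ a
\emph{prefix}, $f$ a \emph{factor} and $h$ a \emph{suffix} of $w$. The
descent sets of $w$ are $\cL(w)$ and $\cR(w)$, and $\supp(w)$ is the
set of letters in a reduced word for $w$. For $K\subset S$ there is a
unique decomposition $w=u.g$ with $u\in W_K$ and
$\cL(g)\cap K=\emptyset$. We call $u$ the \emph{$K$-prefix} of $w$.
Every prefix of $w$ lying in $W_K$ is a prefix of $u$, and the same
applies to suffixes. If $W_K$ is finite, $w_K$ is its longest element.

We follow the normalization of \cite{L3}. The Hecke algebra $\cH$ over
$\cA=\Z[\nu,\nu^{-1}]$ has the standard basis $(T_w)$, with
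$(T_s-\nu)(T_s+\nu^{-1})=0$. Put
$\Lambda_0=\bigoplus_w\Z[\nu^{-1}]T_w$. The Kazhdan--Lusztig element
$c_w$ is the unique bar-invariant element of $T_w+\nu^{-1}\Lambda_0$.
For $s\notin\cR(x)$ we have
\begin{equation}\label{eq:mult}
c_xc_s=c_{xs}+\sum_{z<x,\ zs<z}\mu(z,x)\,c_z .
\end{equation}
Here $\mu(z,x)$ is an integer, equal to $1$ if $l(z)=l(x)-1$. By
\cite[\S2.3]{KL},
\begin{equation}\label{eq:mu}
z<x,\quad \mu(z,x)\ne0,\quad t\in\cR(x)\smallsetminus\cR(z)
\quad\Longrightarrow\quad z=xt .
\end{equation}

Write $c_xc_y=\sum_zh_{x,y,z}c_z$, let
$a(z)=\max_{x,y}\deg h_{x,y,z}$, and let $\gamma_{x,y}^z$ be the
coefficient of $\nu^{a(z)}$ in $h_{x,y,z}$. Lusztig's ring $\cJ$ has a
$\Z$-basis $(\bt_w)$ with $\bt_x\bt_y=\sum_z\gamma_{x,y}^z\bt_z$. The
set $\D$ of \emph{distinguished involutions} consists of those $z$ for
which the coefficient of $T_e$ in $c_z$ has degree $-a(z)$. We write
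$\Phi(z)$ for the right cell of $z$. The set $\cL(z)$ depends only on
$\Phi(z)$.

The function $a$ is bounded \cite{CH}. Together with \cite{EW}, this
gives properties P1--P15 of \cite[Chs.~14, 15]{L3}. We use the
following facts. The first four come from P1--P15 and
\cite[\S\S18.3--18.4]{L3}.
\begin{itemize}
\item[(F1)] We have $a(z)=a(z^{-1})$. If $z\le_Rx$ then
$a(z)\ge a(x)$, with equality only if $z\er x$, and likewise on the
left. In particular $a(f)\le a(w)$ for every factor $f$ of $w$, and a
prefix of $w$ with the same $a$-value lies in $\Phi(w)$.
\item[(F2)] The cell $\Phi(z)$ contains a unique element $d(z)$ of
$\D$. It is an involution, and
$\bt_{d(z)}\bt_z=\bt_z=\bt_z\bt_{d(z^{-1})}$. For $d\in\D$, the number
$\gamma_{x,y}^d$ is $1$ if $y=x^{-1}$ and $d=d(x)$, and is $0$
otherwise.
\item[(F3)] If $\gamma_{x,y}^z\ne0$, then $z\er x$ and $y\er x^{-1}$,
so $a(x)=a(y)=a(z)$. Conversely, if $z\er x$ then
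$\gamma_{x,y}^z\neq0$ for some $y$.
\item[(F4)] The function $a$ and the set $\D$ of $W_K$ are obtained
from those of $W$ by restriction. Hence $\supp d(z)\subset\supp z$. If
$W_K$ is finite, then $w_K\in\D$ and $a(w_K)=l(w_K)$.
\item[(F5)] If $z\er z'$, then the $K$-prefixes of $z$ and $z'$ are
right equivalent in $W_K$ \cite{Ge}. If $u\er u'$ in $W_K$ and
$\cR(y)\cap K=\emptyset$, then $yu\er yu'$ \cite[Prop.~9.11]{L3}.
\end{itemize}

We now recall the definitions of \cite[\S2]{BG}. Call $f$
\emph{spherical} if $W_{\supp f}$ is finite, and let $\D_f$ be the set
of spherical elements of $\D$. A spherical factor $f$ of $w=g.f.h$ is
\emph{maximal} if it is not a proper factor of a spherical $f'$ with
$w=g'.f'.h'$, $g'\le g$ and $h'\le h$. The element $w=x.v.y$ is
\emph{rigid at} $v\in\D_f$ if $v$ is maximal and if, whenever
$w=g.f.h$ with $f$ maximal and $a(f)\ge a(v)$, we have $l(g)=l(x)$ and
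$l(h)=l(y)$.

\begin{conj}[{\cite[Conjecture 2.1]{BG}}]\label{conj1}
Suppose that $v_1\in\D_f$ has length at least $2$, that
$v=x.v_1.x^{-1}$ is distinguished with $a(v)=a(v_1)$, and that
$v'=s.v.s$ for some $s\in S$. If $sxv_1$ is rigid at $v_1$, then $v'$
is distinguished.
\end{conj}

Theorem~3.1 of \cite{BG} gives this conclusion when $v'$ itself is
rigid at $v_1$, $a(vs)=a(v)$, and
\begin{equation}\label{eq:descent}
\cL(vs)\smallsetminus\cR(vs)\neq\emptyset .
\end{equation}

For the corrected statement, call $J\subset S$ \emph{$2$-spherical} if
$m(s,t)<\infty$ for all $s,t\in J$, and call an element $2$-spherical
if its support is. We say that $x.v$ is \emph{$2$-rigid at $v$} if $v$
is a $2$-spherical element of $\D$ and
\begin{equation}\label{eq:rigid}
xv=g.f.h,\quad f\text{ $2$-spherical},\quad a(f)\ge a(v)
\quad\Longrightarrow\quad l(g)\ge l(x).
\end{equation}

We need two lemmas on reduced words. By Tits' theorem
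\cite[Thm.~3.3.1]{BB}, the reduced words of an element are connected
by braid moves, and a word is reduced unless braid moves can create a
segment $ss$ in it. Suppose that $m(r,t)=\infty$ and put
$K=S\smallsetminus\{r,t\}$. No braid move involves both $r$ and $t$.
So for $w\notin W_K$ the first letter from $\{r,t\}$ is the same in
all reduced words of $w$, and so is the last. We say that $w$
\emph{begins} and \emph{ends} with these letters. Elements of $W_K$
begin and end with neither.

\begin{lemma}\label{lem:red}
If $\cR(y)\subset\{t\}$ and $z$ does not begin with $t$, then
$yz=y.z$.
\end{lemma}

\begin{proof}
We may assume that $\cR(y)=\{t\}$ and $z=u.g$ with $u\in W_K$ and
$\cL(g)=\{r\}$. Consider all words $\mathbf{ab}$ in which $\mathbf a$
and $\mathbf b$ are reduced words for $yu_1$ and $u_2g$, for some
decomposition $u=u_1.u_2$. Take a segment that is of the form $ss$ or
admits a braid move, and suppose that it meets both $\mathbf a$ and
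$\mathbf b$. It does not contain both $r$ and $t$. Since $yu_1$ ends
with $t$ and $u_2g$ begins with $r$, one of its two pieces is a word
in $K$. That piece represents a suffix of $u_1$ or a prefix of $u_2$,
so for another decomposition of $u$ the segment lies inside $\mathbf a$
or inside $\mathbf b$. Hence our set of words is closed under braid
moves and has no segments $ss$. Its words are therefore reduced.
\end{proof}

\begin{lemma}\label{lem:suffix}
Every $w\in W$ can be written as $w=\hat w.\pi(w)$, where $\pi(w)$ is
$2$-spherical and each $2$-spherical suffix of $w$ is a suffix of
$\pi(w)$. If $x.v$ is $2$-rigid at $v$, then $\pi(xv)=v$, and $x$ is a
prefix of $g$ in \eqref{eq:rigid}.
\end{lemma}

\begin{proof}
Let $J$ be the union of the supports of the $2$-spherical suffixes of
$w$. If $r,t\in J$ and $m(r,t)=\infty$, then $w$ ends both with $r$
and with $t$, which is impossible. So $J$ is $2$-spherical, and we
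take for $\pi(w)$ the longest suffix of $w$ in $W_J$.

If $w=z.s$ with $s\in S$, then $\pi(w)=f.s$, where $f$ is a
$2$-spherical suffix of $z$. Thus $\hat z$ is a prefix of $\hat w$. By
induction this holds for every prefix $z$ of $w$. Now let
$w=x.v=g.f.h$ be as in \eqref{eq:rigid} and put $z=gf$. Then $\hat z$
is a prefix of $g$ and of $\hat w$, and $\hat w$ is a prefix of $x$.
As $a(\pi(z))\ge a(v)$, rigidity gives $l(\hat z)\ge l(x)$. Therefore
$\hat z=\hat w=x$.
\end{proof}

\section{Results}\label{sec:res}

\subsection{Failure of the conjecture}

\begin{thm}\label{thm1}
Let $n=2k+1\ge5$, let $W$ be of type $\tC_n$, and let $v_1$ be the
longest element of a standard parabolic subgroup of type
$\mathrm C_{k+1}\times\mathrm C_k$. There exist $x\in W$ and $s\in S$
such that $v=x.v_1.x^{-1}$ and $v'=s.v.s$ have the following
properties.
\begin{itemize}
\item[(1)] $v\in\D$ and $a(v_1)=a(v)=a(vs)=a(v')$.
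\item[(2)] If $v'=g.f.h$ and $a(f)\ge a(v_1)$, then $g$ is a prefix of
$sx$ and $h$ is a suffix of $x^{-1}s$. In particular, both $sxv_1$ and
$v'$ are rigid at $v_1$.
\item[(3)] $v'\notin\D$.
\end{itemize}
Hence Conjecture~\ref{conj1} is false, and \cite[Theorem 3.1]{BG} is
false without the assumption \eqref{eq:descent}.
\end{thm}

We begin with a two-way version of the argument with strings used in
\cite[Prop.~5.12]{Sh1} and \cite[Theorem 3.1]{BG}.

\begin{lemma}\label{lem:string}
Let $z$ be an involution, $z'=s.z.s$ and
$t\in\cL(z)\smallsetminus\cL(z')$. Suppose that $(zst)^2\ne e$. Then
$a(z)=a(z')$, and $z\in\D$ if and only if $z'\in\D$.
\end{lemma}

\begin{proof}
The reflection $t$ lies in $\cR(z)$ and $\cR(sz)$, but not in
$\cR(z')$ or $\cR(zs)$. By \eqref{eq:mult},
$h_{zs,t,z}=h_{z',t,sz}=1$. So $z\er zs$ and $sz\er z'$, and hence
$a(z)=a(z')$.

We claim that
\begin{equation}\label{eq:flip}
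h_{y,r,d(y)}=h_{d,r,y^{-1}}\qquad
\text{if }d\in\D,\ r\in S\smallsetminus\cR(d),\ y\el d .
\end{equation}
The coefficient of $c_{d(y)}$ in $c_yc_dc_r$ is
\[
\sum_uh_{y,d,u}\,h_{u,r,d(y)}=\sum_uh_{d,r,u}\,h_{y,u,d(y)} .
\]
A nonzero term on the left has $d(y)\le_Ru\le_Ld$, so $u\el d$ by
(F1), and $r\notin\cR(u)$. Thus the factors $h_{u,r,d(y)}$ that
contribute, and all the factors $h_{d,r,u}$, are integers. Comparing
coefficients of $\nu^{a(d)}$ and using (F2) gives \eqref{eq:flip}.

Let $z\in\D$. By \eqref{eq:flip} with $(d,r,y)=(z,s,sz)$, the element
$c_{d(z')}$ occurs in $c_{sz}c_s$. Since
$t\notin\cL(z')=\cR(d(z'))$, formulas \eqref{eq:mult} and
\eqref{eq:mu} show that $d(z')$ is $z'$ or $szt$. The latter is
conjugate to $(zst)^{-1}$, so it is not an involution. Thus $z'\in\D$.

Let $z'\in\D$. By \eqref{eq:flip} with $(d,r,y)=(z',t,zs)$, the
element $c_{d(z)}$ occurs in $c_{zs}c_t$. Since $s\notin\cR(d(z))$, we
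find in the same way that $d(z)$ is $zst$ or $z$. Thus $z\in\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We let $W$ act on points $\xi=(\xi_1,\dots,\xi_n)\in\mathbb R^n$. The
reflection $s_0$ negates $\xi_1$, the reflection $s_i$ with $0<i<n$
exchanges $\xi_i$ and $\xi_{i+1}$, and $s_n$ replaces $\xi_n$ by
$2-\xi_n$. The walls are given by $\xi_i\in\Z$ and
$\xi_i\pm\xi_j\in2\Z$. The fundamental alcove $A$ is the set on which
all the functions
\[
\alpha_0=\xi_1,\qquad\alpha_i=\xi_{i+1}-\xi_i\quad(0<i<n),\qquad
\alpha_n=1-\xi_n
\]
are positive. We have $s_i\in\cL(z)$ exactly when $\alpha_i<0$ on
$zA$. An element $z$ is a prefix of $w$ exactly when every wall that
separates $A$ from $zA$ also separates $A$ from $wA$.

For $p\in\Z^n$ let $\sigma(p)\in W$ be the involution
$\xi\mapsto2p-\xi$. Each $\alpha_i$ takes values in $(0,1)$ on $A$, so
\begin{equation}\label{eq:L}
\cL(\sigma(p))=\{s_i\mid\alpha_i(p)\le0\}.
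\end{equation}
If $\alpha_i(p)>0$, we call the step from $p$ to $s_ip$
\emph{ascending}. In that case $\sigma(s_ip)=s_i.\sigma(p).s_i$, since
$s_i$ is not a descent of $\sigma(p)$ and does not commute with it.

We write integer points as words, with exponents denoting repetition.
Put $I=S\smallsetminus\{s_{k+1}\}$ and $P=S\smallsetminus\{s_k\}$. By
the symmetry of the diagram we may take $v_1=w_I$. Then
\[
v_1=\sigma(0^{k+1}1^k),\qquad w_P=\sigma(0^k1^{k+1}),
\]
and both elements have $a$-value $N=k^2+(k+1)^2$.

\medskip\noindent\emph{Step 1: construction of $v$ and $v'$.}
Consider the following moves on consecutive coordinates:
\[
001\to010,\quad 011\to101,\quad 112\to121,\quad 021\to201,\quad
122\to212,
\]
together with $01\to10$ and $10\to12$ on the last two coordinates.
Each is an ascending step by some $s_i$, and by \eqref{eq:L} it
destroys a descent $t$ adjacent to $s_i$ in the diagram. The linear
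part of $(\sigma(p)s_it)^2$ is that of $(s_it)^2$, which is not the
identity. By Lemma~\ref{lem:string}, these moves change neither
$a(\sigma(p))$ nor whether $\sigma(p)$ lies in $\D$.

We write $\Rightarrow$ for a sequence of moves. At the end of a word
we have, for $j\ge1$,
\[
0\,1^j\Rightarrow1^{j-1}0\,1\to1^j\,0\to1^j\,2\Rightarrow1\,2\,1^{j-1}.
\]
As $k\geq2$, this gives
\begin{align*}
0^{k+1}1^k&\Rightarrow0^k\,1\,2\,1^{k-1}\to0^{k-1}1\,0\,2\,1^{k-1}\\
&\to0^{k-1}1\,2\,0\,1^{k-1}\Rightarrow0^{k-1}1\,2\,1\,2\,1^{k-2}.
\end{align*}
Let $x$ be the composite of the reflections used here. Then
$v=x.v_1.x^{-1}=\sigma(0^{k-1}1\,2\,1\,2\,1^{k-2})$ lies in $\D$, and
$a(v)=N$. The reflection $s=s_{k+2}$ gives one more ascending step, so
\[
v'=s.v.s=\sigma(p),\qquad p=0^{k-1}1\,2\,2\,1^{k-1}.
\]
We also have
\[
0^k\,2\,1^k\to0^{k-1}2\,0\,1^k\Rightarrow0^{k-1}2\,1\,2\,1^{k-1}
\leftarrow p .
\]
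To prove (1) and (3) it is therefore enough to show that
$\omega=\sigma(0^k\,2\,1^k)$ is left equivalent to $w_P$. Indeed, then
$a(\omega)=N$, and $\omega\notin\D$ because $\omega\ne w_P\in\D$.

\medskip\noindent\emph{Step 2: $\omega\el w_P$.}
Put
\[
\theta=s_k\cdots s_1s_0s_1\cdots s_k,\qquad
\eta=s_{k+1}\cdots s_{n-1}s_ns_{n-1}\cdots s_{k+1}.
\]
Both have length $n$. They replace $\xi_{k+1}$ by $-\xi_{k+1}$ and by
$2-\xi_{k+1}$ respectively, so $\omega=\eta\theta w_P$. Let $\theta_j$
and $\eta_j$ be their suffixes of length $j$. With $Q=I\cap P$, these
are the minimal coset representatives of $W_Q$ in $W_I$ and in $W_P$.
Hence $c_{w_I}=Yc_{w_Q}$ and $c_{w_P}=Xc_{w_Q}$, where
\[
Y=\sum_{j=0}^n\nu^{j-n}T_{\theta_j},\qquad
X=\sum_{i=0}^n\nu^{i-n}T_{\eta_i}.
\]
We have $c_{w_Q}^2=\lambda c_{w_Q}$ with $\lambda\in\cA$ nonzero and
bar-invariant. On $c_{w_Q}\cH$, left multiplication by $Y$ and $X$
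agrees with that by $\lambda^{-1}c_{w_I}$ and $\lambda^{-1}c_{w_P}$.
It follows that
\[
B_1=Yc_{w_P},\qquad B_2=XB_1,\qquad B_3=YB_2
\]
are bar-invariant, and that $B_1\in c_{w_I}\cH$.

Let $o=0^k1^{k+1}$. For $q=g(o)$ with $g$ minimal in $gW_P$, put
$[q]=T_gc_{w_P}$. Then $T_{s_i}[q]=[s_iq]$ if $\alpha_i(q)>0$, and
$T_{s_i}[q]=\nu[q]$ if $\alpha_i(q)=0$. Also
$[q]\in T_{gw_P}+\nu^{-1}\Lambda_0$. So if a bar-invariant combination
of the $[q]$ has coefficients in $\Z[\nu^{-1}]$, their constant terms
give its expansion in the elements $c_{gw_P}$.

All steps in applying $\theta$ to $o$ letter by letter are ascending.
For $j\geq1$ the point $\theta_jo$ ends in $0\,1^k$ or $(-1)\,1^k$, so
all steps in applying $\eta$ to it are ascending as well. Put
$\kappa=1+\nu^{-2}+\dots+\nu^{-2n}$. Then $X[o]=\nu^n\kappa[o]$ and
$YB_1=\nu^n\kappa B_1$, and we obtain
\begin{align*}
B_1&=\sum_{j\ge0}\nu^{j-n}[\theta_jo],\\
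B_2&=(\kappa-\nu^{-2n})[o]+\nu^{-n}B_1
 +\sum_{i,j\ge1}\nu^{i+j-2n}[\eta_i\theta_jo],\\
B_3&=(2\kappa-\nu^{-2n})B_1
 +\sum_{i,j\ge1,\ j'\ge0}\nu^{i+j+j'-3n}\,T_{\theta_{j'}}[\eta_i\theta_jo].
\end{align*}
Consider $\eta_i\theta_jo$ with $i,j\geq1$. Its first $k$ coordinates
are zero, except for a single $\pm1$ when $j<n$. Its next coordinate
$b$ is $1$ if $i<n$, and is at least $2$ if $i=n$. The letters of
$\theta$ carry $b$ to the left end, negate it, and carry it back. Each
of these steps is ascending or fixes the point. A step that fixes the
point occurs at most once, and only if $i<n$ and $j<n$. So every term
of the last sum has negative degree, except the one with $i=j=j'=n$.
Taking constant terms gives
\[
B_1=c_{\theta w_P},\qquad B_2=c_{w_P}+c_\omega,\qquad
B_3=2c_{\theta w_P}+c_{\theta\omega}.
\]
Hence $Yc_\omega=B_3-B_1=c_{\theta w_P}+c_{\theta\omega}$, and
$w_P\le_L\theta w_P\le_L\omega\le_Lw_P$. This proves (1) and (3).

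\medskip\noindent\emph{Step 3: rigidity.}
Let $z$ be a prefix of $v'$ with $z\er v'$. We show that $sxv_1$ is a
prefix of $z$. Take $\xi\in zA$. From
$\cL(z)=\cL(v')=S\smallsetminus\{s_{k-1},s_k\}$ we get
\begin{equation}\label{eq:ineq1}
0>\xi_1>\dots>\xi_{k-1},\qquad\xi_{k+1}>\xi_{k+2}>\dots>\xi_n>1 .
\end{equation}
The inequalities
\begin{equation}\label{eq:ineq2}
0<\xi_k<\xi_{k+2},\qquad\xi_{k+3}<2
\end{equation}
hold on both $A$ and $v'A$, so they hold on $zA$.

The elements having exactly one of $s_i,s_{i+1}$ as a left descent are
partitioned into strings $rz_0,\,r'rz_0,\dots$ of $m(s_i,s_{i+1})-1$
elements. Here $\{r,r'\}=\{s_i,s_{i+1}\}$ and $z_0$ has neither
descent. Let $\rho_i$ be the involution that reverses each string. It
takes right cells to right cells (\cite[Prop.~10.7]{L1}; see also
\cite{BoG}). In terms of a point of the alcove, $\rho_i$ with
$1\le i\le n-2$ exchanges the largest and the smallest of the
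coordinates in positions $i,i+1,i+2$. If the last two coordinates are
$(b,b')$ with $1<b<b'$, then $\rho_{n-1}$ replaces them by $(2-b',b)$.
Put
\[
\rho=\rho_k\rho_{k+1}\cdots\rho_{n-2}\,\rho_{n-1}\,
\rho_{n-2}\cdots\rho_{k+1}\rho_k .
\]
It affects only the coordinates in positions $k,\dots,n$.

Suppose first that $\xi_k>\xi_{k+3}$. The first operator exchanges
$\xi_k$ and $\xi_{k+1}$. The others carry $\xi_{k+2}$ to the right
end, reflect it, and carry it back to position $k$. The coordinates in
positions $k,\dots,n$ become
\[
(2-\xi_{k+2},\ \xi_{k+1},\ \xi_k,\ \xi_{k+3},\dots,\xi_n).
\]
So $s_{k-1}\in\cL(\rho z)$ if and only if $\xi_{k-1}>2-\xi_{k+2}$.
Both this inequality and $\xi_k>\xi_{k+3}$ hold on $v'A=2p-A$. Hence
$\rho$ is defined on all of $\Phi(v')$, and $s_{k-1}$ is a left
descent of every element of $\rho\Phi(v')$.

Suppose next that $\xi_k<\xi_{k+3}$. After the first two operators the
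coordinates in positions $k,\dots,n$ are
$(\xi_{k+1},\xi_{k+2},\xi_k,\xi_{k+3},\dots,\xi_n)$. All are positive,
and the last $k$ lie in $(0,2)$. The operators $\rho_i$ with
$i\ge k+2$ preserve these properties, and the final two operators only
permute coordinates. So position $k$ ends up positive, while
$\xi_{k-1}<0$. This contradicts $s_{k-1}\in\cL(\rho z)$.

Together with \eqref{eq:ineq1}, we have shown that
\begin{gather*}
0>\xi_1>\dots>\xi_{k-1}>2-\xi_{k+2}>2-\xi_{k+1},\\
\xi_k>\xi_{k+3}>\dots>\xi_n>1 .
\end{gather*}
These inequalities define a chamber of the stabilizer of $p$. It
contains $v'A$, so the opposite chamber contains $A$. Thus every wall
through $p$ separates $A$ from $zA$. The alcove $sxv_1A$ has $p$ as a
vertex, so any other wall separating it from $A$ separates $A$ from
$p$. Such a wall is one of
\[
\xi_i=1,\qquad\xi_i+\xi_j=2\ \ (j\ge k),\qquad
\xi_i=\xi_j\ \ (j\ge k+3),
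\]
with $i\in\{k+1,k+2\}$. By the inequalities above and
\eqref{eq:ineq1}, these too separate $A$ from $zA$. Hence $sxv_1$ is a
prefix of $z$.

Now let $v'=g.f.h$ with $a(f)\ge N$. By (F1), $gf\er v'$. So $sxv_1$
is a prefix of $gf$, which means that $h$ is a suffix of $x^{-1}s$.
Taking inverses shows that $g$ is a prefix of $sx$. Thus $f$ contains
the central factor $v_1$. If $f$ is spherical, then $\supp f=I$, so
$f=v_1$ and $g=sx$. This proves (2).
\end{proof}

\subsection{The corrected statement}

\begin{thm}\label{thm2}
Let $(W,S)$ be any Coxeter system with $S$ finite.
\begin{itemize}
\item[(1)] If $x.v$ is $2$-rigid at $v$, then $d=x.v.x^{-1}$ is
reduced as written, $d\in\D$, and $a(d)=a(v)$.
\item[(2)] Every $d\in\D$ arises in this way from exactly one pair
$(x,v)$.
\item[(3)] Let $J=\supp v$. The right cell of $d$ is $x.\Phi(v)$. It
consists of the elements $x.u.g$ such that $u\er v$ in $W_J$,
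$\cL(g)\cap J=\emptyset$, and $a(f)\le a(v)$ for every $2$-spherical
factor $f$ of $ug$.
\end{itemize}
\end{thm}

The main step is the next proposition. As in \cite{L3,Xie}, we read
off the ring $\cJ$ from products in the standard basis. The idea of
cutting such products down to the elements that begin with $r$ was
suggested by the theory of Fourier multipliers on amalgamated products
\cite{BP}.

\begin{prop}\label{prop:sep}
Let $m(r,t)=\infty$, $K=S\smallsetminus\{r,t\}$ and
$\cR(y)\subset\{t\}$. Suppose that $x$ begins with $r$ and has
$K$-prefix $u$. Then
\begin{itemize}
\item[(a)] $a(yx)=\max\{a(yu),a(x)\}$;
\item[(b)] if $a(yu)<a(x)$, then $\Phi(yx)=y.\Phi(x)$ and
$d(yx)=y.d(x).y^{-1}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Lambda=\bigoplus_z\Z[\nu^{-1}]\,\nu^{a(z)}c_z$. We identify
$\Lambda/\nu^{-1}\Lambda$ with the additive group of $\cJ$ by sending
$\nu^{a(z)}c_z$ to $\bt_z$. By definition, $c_wc_z$ lies in $\Lambda$
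and has image $\bt_w\bt_z$. The same is true of $T_wT_z$, because the
$c_w$ form a basis of $\Lambda_0$ and $T_w\in c_w+\nu^{-1}\Lambda_0$.

Let $\Lambda'$ be the $\Z[\nu^{-1}]$-span of all the products
$T_wT_z$. It contains $\Lambda_0$, and
$\Lambda=\Lambda'+\nu^{-1}\Lambda$ by (F2). Iterating gives
$\Lambda=\Lambda'+\nu^{-M}\Lambda$ for every $M\ge1$. Since $a$ is
bounded, $\nu^{-M}\Lambda\subset\Lambda_0$ for large $M$. Therefore
$\Lambda=\Lambda'$.

Put $\chi(z)=1$ if $z$ begins with $r$, and $\chi(z)=0$ otherwise.
Define $\cA$-linear maps $E,F\colon\cH\to\cH$ by $E(T_z)=\chi(z)T_z$
and $F(T_z)=T_yE(T_z)$. By Lemma~\ref{lem:red},
$F(T_z)=\chi(z)T_{yz}$. The map $E$ commutes with left multiplication
by $T_s$ for $s\in K$.

Let $w,z\in W$, and write $w=b.g$ with $b$ the $K$-prefix of $w$.
Suppose that $\chi(z')\ne\chi(g)$. Then $z'^{-1}g$ is a reduced
product, by Lemma~\ref{lem:red} applied to $g^{-1}$ and $z'$, with $r$
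and $t$ exchanged if $\chi(g)=1$. Let $\tau\colon\cH\to\cA$ take the
coefficient of $T_e$, and recall that $\tau(T_{z_1}T_{z_2})$ is $1$ if
$z_1z_2=e$ and $0$ otherwise. The coefficient of $T_{z'}$ in $T_gT_z$
is
\[
\tau(T_{z'^{-1}}T_gT_z)=\tau(T_{z'^{-1}g}T_z),
\]
which is $1$ if $z'=gz$ and $0$ otherwise. It follows that
\[
E(T_gT_z)=\chi(g)\,T_gT_z+\bigl(\chi(gz)-\chi(g)\bigr)T_{gz}.
\]
Multiplying on the left by $T_yT_b$, we get
\[
F(T_wT_z)=\chi(w)\,T_{yw}T_z+\bigl(\chi(wz)-\chi(w)\bigr)T_{yb}T_{gz}.
\]
So $F$ preserves $\Lambda'=\Lambda$ and induces an additive map
$\bar F\colon\cJ\to\cJ$. For $w=x=u.g$ the last formula yields
\begin{equation}\label{eq:F1}
\bar F(\bt_x\bt_z)=\bt_{yx}\bt_z+\bigl(\chi(xz)-1\bigr)\bt_{yu}\bt_{gz}.
\end{equation}
By (F3), the last term involves only elements of $a$-value $a(yu)$.

Let $\cJ_{<N}$ be the span of the $\bt_z$ with $a(z)<N$. We have
$F(c_z)\in\chi(z)c_{yz}+\nu^{-1}\Lambda_0$. Hence, modulo
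$\cJ_{<a(z)}$,
\begin{equation}\label{eq:F2}
\bar F(\bt_z)\equiv
\begin{cases}
\bt_{yz}&\text{if $\chi(z)=1$ and $a(yz)=a(z)$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

(a) Both $yu$ and $x$ are factors of $yx$. Suppose that $a(yx)$
exceeds both $a(yu)$ and $a(x)$, and take $z=d((yx)^{-1})$ in
\eqref{eq:F1}. The left side is zero by (F3). On the right side
$\bt_{yx}$ has coefficient $1$ by (F2), a contradiction.

(b) Put $N=a(x)$, $\Phi=\Phi(x)$ and $d=d(x)$. Since $a(u)<N$,
formula \eqref{eq:F1} with $e$ in place of $y$ gives
$\bar E(\bt_x\bt_z)\equiv\bt_x\bt_z$ modulo $\cJ_{<N}$, for all $z$.
By \eqref{eq:F2} and (F3), every $x'\in\Phi$ begins with $r$. By (F5),
its $K$-prefix $u'$ satisfies $a(yu')=a(yu)<N$. So $a(yx')=N$ by (a).

We may now apply \eqref{eq:F1} with $d$ in place of $x$ and with
$z\in\Phi$. Since $\bt_d\bt_z=\bt_z$, comparison with \eqref{eq:F2}
gives
\begin{equation}\label{eq:prod}
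\bt_{yd}\,\bt_z=\bt_{yz}\qquad(z\in\Phi).
\end{equation}
This holds at first modulo $\cJ_{<N}$, but both sides involve only
elements of $a$-value $N$. The element $(yd)^{-1}=d.y^{-1}$ lies in
$\Phi$ by (F1). So (F3) and \eqref{eq:prod} show that
$\Phi(yd)=y\Phi$, and this cell contains $yx$. Taking $z=dy^{-1}$ in
\eqref{eq:prod} and using (F2), we find $d(yd)=ydy^{-1}$. The lengths
add by Lemma~\ref{lem:red}.
\end{proof}

\begin{lemma}\label{lem:peel}
Let $w=x.f$ with $f=\pi(w)$. Suppose that $a(xu)<a(w)$ for every
prefix $u$ of $f$ with $\supp u\ne\supp f$. Then
\[
a(w)=a(f),\qquad\Phi(w)=x.\Phi(f),\qquad d(w)=x.d(f).x^{-1}.
\]
\end{lemma}

\begin{proof}
We use induction on $l(x)$, the case $x=e$ being trivial. Take
$t\in\cR(x)$. The suffix $t.f$ is not $2$-spherical, so
$m(r,t)=\infty$ for some $r\in\supp f$, and $t\notin\supp f$. Put
$K=S\smallsetminus\{r,t\}$. As $x$ ends with $t$, we have $x=y.b$ with
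$\cR(y)=\{t\}$ and $b\in W_K$.

Let $u$ be the $K$-prefix of $f$. Then $bf$ begins with $r$ and has
$K$-prefix $bu$. By assumption $a(ybu)<a(w)$. So
Proposition~\ref{prop:sep} gives
\[
a(bf)=a(w),\qquad\Phi(w)=y.\Phi(bf),\qquad d(w)=y.d(bf).y^{-1}.
\]
The element $b.f$ satisfies the assumptions of the lemma, and
$l(b)<l(x)$. The induction hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For any $w\in W$, Lemma~\ref{lem:peel} applies to a shortest prefix of
$w$ with the same $a$-value. Hence
\begin{equation}\label{eq:a}
a(w)=\max\{a(f)\mid f\text{ is a $2$-spherical factor of }w\}.
\end{equation}

Let $x.v$ be $2$-rigid at $v$, so that $\pi(xv)=v$. Suppose that $u$
is a prefix of $v$ with $a(xu)\ge a(v)$. By \eqref{eq:a}, $xu$ has a
$2$-spherical factor $f$ with $a(f)\ge a(v)$. By
Lemma~\ref{lem:suffix}, $f$ is a factor of $u$. Thus $u\er v$, and
$\supp u=\supp v$ by (F4). So Lemma~\ref{lem:peel} applies to $x.v$.
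It gives (1) and the equality $\Phi(d)=x.\Phi(v)$. By (F1) and (F5),
an element lies in $\Phi(v)$ if and only if its $a$-value is $a(v)$
and its $J$-prefix is right equivalent to $v$ in $W_J$. With
\eqref{eq:a}, this proves (3).

For the existence in (2), let $d\in\D$ and let $w$ be a shortest
element of $\Phi(d)$. Write $w=x.f$ with $f=\pi(w)$, and put $v=d(f)$
and $J=\supp v\subset\supp f$. Lemma~\ref{lem:peel} gives
$d=x.v.x^{-1}$, $a(d)=a(v)$ and $\Phi(d)=x.\Phi(v)$. By (F5), the
$J$-prefix of $f$ lies in $\Phi(v)$. It equals $f$ by the minimality
of $w$, so $\supp f=J$.

To check \eqref{eq:rigid}, let $xv=g.f'.h$ with $f'$ $2$-spherical and
$a(f')\ge a(v)$. Then $gf'\in\Phi(d)$, so $gf'=x.z$ with
$z\in\Phi(v)$ and $v=z.h$. By (F4), $\supp z=J$. If $l(g)<l(x)$, then
$\pi(xz)=b.z$ for a suffix $b\ne e$ of $x$. But then $b.f$ is a
$2$-spherical suffix of $w$ longer than $\pi(w)$, which is impossible.
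Hence $x.v$ is $2$-rigid at $v$.

For the uniqueness, suppose that $(x,v)$ and $(x',v')$ give the same
$d$. Then $a(v)=a(v')$, and by (3) we can write $x'v'=x.u.g$ with $u$
$2$-spherical and $a(u)=a(v')$. By Lemma~\ref{lem:suffix}, $x'$ is a
prefix of $x$. By symmetry $x=x'$, and so $v=v'$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Groups of FC type}

A Coxeter system is \emph{of FC type} if $W_J$ is finite for every
$2$-spherical $J\subset S$. This class contains the right-angled
groups, all graph products of finite Coxeter groups, and the
hyperbolic polygon groups of \cite{BGS} with at least four sides.
Finite parabolic subgroups of every type can occur.

\begin{cor}\label{cor:FC}
Conjecture~\ref{conj1} holds for every Coxeter group of FC type.
Moreover, every distinguished involution of such a group is obtained
from an element of $\D_f$ by repeated application of the conjecture.
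\end{cor}

\begin{proof}
Here spherical and $2$-spherical elements coincide. We check that
$x.v$ is rigid at $v$ if and only if it is $2$-rigid at $v$. If it is
rigid, enlarge the factor $f$ in \eqref{eq:rigid} to a maximal one,
say $xv=g'.f'.h'$. Then $a(f')\ge a(v)$, so $l(g)\ge l(g')=l(x)$.
Conversely, if it is $2$-rigid, Lemma~\ref{lem:suffix} shows that
every spherical factor with $a$-value at least $a(v)$ lies within the
suffix $v$. So $v$ is the only maximal one.

The conjecture now follows from Theorem~\ref{thm2}(1). Next let
$d=x.v.x^{-1}$ be as in Theorem~\ref{thm2}(2). If $l(v)\le1$, then
\eqref{eq:rigid} forces $x=e$. Otherwise $x'.v$ is $2$-rigid at $v$
for every suffix $x'$ of $x$, so $d$ is reached from $v$ in $l(x)$
steps of the required kind.
\end{proof}

The second assertion is the conclusion of \cite[Theorem 2.7(1)]{BG},
where it is deduced from several conjectures. For groups of FC type,
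Theorem~\ref{thm2}(3) also determines all right cells from the cells
and $a$-values of finite Coxeter groups.

\begin{exam}
Let $s_1,\dots,s_n$ generate the symmetric group $S_{n+1}$. Adjoin a
generator $t$ that commutes with $s_1,\dots,s_{n-1}$ and has
$m(s_n,t)=\infty$. The resulting group is of FC type. Let
$v\in S_{n+1}$ be an involution, so that $v\in\D$, and suppose that
$n+1$ lies in row $i\ge3$ of its Robinson--Schensted tableau. Let $u$
be the longest prefix of $v$ in $S_n$. Its shape is obtained by
deleting the box of $n+1$. Since $a=\sum_j(j-1)\lambda_j$ on the
elements of shape $\lambda$, we have
\[
a(tu)=a(u)+1=a(v)-i+2<a(v).
\]
So $tvt\in\D$ by Proposition~\ref{prop:sep}. For $v=563412\in S_6$ we
have $i=3$, and $\cL(vt)=\{s_2,s_4\}$ is contained in $\cR(vt)$. Thus
\eqref{eq:descent} fails, and \cite[Theorem 3.1]{BG} does not apply.
\end{exam}

\subsection{Groups containing an affine subgroup of type C}

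By (F4), Conjecture~\ref{conj1} fails in every Coxeter group of finite
rank that has a standard parabolic subgroup of type $\tC_n$ with
$n\ge5$ odd.

\begin{exam}
In $\tC_5$ the elements of Theorem~\ref{thm1} are
\[
v_1=(s_0s_1s_2)^3(s_4s_5)^2,\qquad
x=s_5s_4s_3s_2s_4s_5s_4s_3,\qquad s=s_4 .
\]
The successive conjugates of $v_1$ are the involutions $\sigma(p)$ for
\begin{gather*}
p=00011,\ 00101,\ 00110,\ 00112,\ 00121,\\
01021,\ 01201,\ 01210,\ 01212,\ 01221 .
\end{gather*}
All ten have $a$-value $13$ and are rigid at $v_1$. The first nine are
distinguished. The last, which has length $31$, is not.
\end{exam}

Theorem~\ref{thm2} gives no information when $S$ itself is
$2$-spherical. In particular, we do not decide Conjecture~\ref{conj1}
for $\tC_n$ with $n$ even, or for the other affine types.

\end{document}
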